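\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Fermionic sector of the supersymmetric 3D model with $SU(2)$ gauge symmetry:\\ exact solutions, mass generation and a sharp bound on the number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $su(2,1|2)$ Chern--Simons model without gravitini has been studied mainly through vacua of constant torsion, which supply a fermion mass and an effective cosmological constant. Here its full field equations are analyzed with anticommuting fermions, a dynamical dreibein and no symmetry ansatz. A solution can locally contain at most six independent real fermionic modes, and a solution with six is constructed. A vacuum supports more than four modes if and only if it is, up to a Weyl rescaling, a Lorentzian hypersurface of $\R^{2,2}$ whose contorsion is its extrinsic curvature. These are also the vacua with the largest number of admissible supersymmetry parameters. Every such hypersurface carries a fully backreacted solution in closed form. The fermion mass is proportional to the mean curvature, and the known formula for the effective cosmological constant is the umbilic case of the Gauss equation. The bounds extend to the other compact internal groups and are sharp for all $osp(n|2)$ models. Exact fermionic hair is obtained for point particles and extremal black holes.
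\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connection for a superalgebra need not contain a gravitino. Its odd component can instead be the product of the vielbein and a spin-1/2 field. In three dimensions the Chern--Simons (CS) form then describes a Dirac fermion coupled to gravity and to an internal gauge field \cite{AVZ,review}. Alvarez, Pais, Rodr\'iguez, Salgado-Rebolledo and Zanelli \cite{APRSZ} built the version with internal group $SU(2)$. Taking the torsion to be $T^a=\mu\,\epsilon^a{}_{bc}e^be^c$ with constant $\mu$, they found a mass and an effective cosmological constant,
\begin{equation}\label{old}
m=-\tfrac32\mu\,,\qquad \Lambda_{\rm eff}=2\langle\overline\psi\psi\rangle-\mu^2\,,
\end{equation}
and studied the locally AdS$_3$ vacua and their Killing spinors.

The vacuum equations do not force this form of the torsion. Guevara, Pais and Zanelli \cite{GPZ} observed that the dreibein is arbitrary when the fermion vanishes. Their Hamiltonian analysis, which assumes constraints of generic rank, gives the local degrees of freedom of a Dirac field. They also studied a sector in which constant torsion and a Killing spinor equation are imposed. Vacua with vector torsion, and their Killing spinors, were found in \cite{Beltrami,chiral}, where the spin-2 torsion is set to zero. Particular solutions with commuting spinors are known in a doubled version of the model \cite{AO,AOZ}. These works do not determine which vacua can be dressed with fermions, or with how many.

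In this work we address both questions for the full nonlinear equations. Let $r$ be the number of independent real spinor fields, or \emph{modes}, in the part of $\psi$ that is linear in the Grassmann generators. The count is local and is made precise in Section~\ref{modes}. For the $SU(2)$ model we prove the following.
\begin{enumerate}
\item[(I)] Every solution has $r\le6$, and there is a solution with $r=6$.
\item[(II)] Near any point, three properties of a vacuum are equivalent: it extends to a solution with $r>4$; the no-gravitini condition on the supersymmetry parameter has the maximal number of solutions; it is Weyl equivalent to a Lorentzian hypersurface of $\R^{2,2}$ with contorsion equal to the extrinsic curvature $K_{ab}$.
\item[(III)] Every such hypersurface carries a closed-form solution with nonzero condensate, on which
\[
m=-\tfrac12K^a{}_a\,,\qquad \mathring R^{ab}=2\,\overline\psi\psi\,e^ae^b-K^a{}_cK^b{}_d\,e^ce^d\,.
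\]
The relations (\ref{old}) are the case $K_{ab}=\mu\eta_{ab}$.
\end{enumerate}
Table~\ref{table} gives the corresponding results for other internal groups.

Two ingredients come from elsewhere. The description of hypersurfaces by generalized Killing spinors is well known in geometry \cite{Morel,BGM,LR}. Here that structure is derived from the field equations and a count of modes. The gauge potential in (III) is a split-signature form of the BPST instanton \cite{BPST}. Solutions that terminate in the Grassmann expansion are known in ordinary supergravity as fermionic wigs \cite{wigs}. They are generated by unconstrained local supersymmetry, which the present model lacks.

Section~\ref{system} puts the field equations in a compact form, and Section~\ref{vacua} describes the hypersurface vacua. The restrictions on the modes are derived in Section~\ref{bounds} and the exact solutions in Section~\ref{exact}. Two longer calculations are given in the appendices.

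\section{The system}\label{system}

\subsection{Connection and curvature}

We use real $2\times2$ matrices with $\gamma_a\gamma_b=\eta_{ab}+\epsilon_{abc}\gamma^c$ and $\eta={\rm diag}(-,+,+)$. We write $e=e^a\gamma_a$, $\omega=\frac12\omega^a\gamma_a$ and $R=d\omega+\omega^2$, with wedge products understood. The fermions form a real $2\times n$ matrix $\psi$ with anticommuting entries.\footnote{Differentials commute with Grassmann numbers. We work over a real Grassmann algebra, which removes the customary factor $i$ from bilinears. Their remaining normalization and sign are absorbed in $\psi$ and in the choice of $\gamma_a$.} The internal connection $A$ takes values in a subalgebra of $so(n)$ and acts on the right. Thus $F=dA+A^2$ and $D\psi=d\psi+\omega\psi-\psi A$. The complex doublet of \cite{APRSZ} has $n=4$.\footnote{The particular flat connection displayed in \cite{APRSZ} has imaginary components. Here $A$ always belongs to the compact real form.}

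For a spinor $\psi$ and a $2\times2$ Clifford matrix $Y$, define
\begin{equation}
C=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \bar\psi=\psi^TC\,,\qquad \tilde Y=C^{-1}Y^TC=\tr Y-Y\,.
\end{equation}
Then $\overline{Y\psi}=\bar\psi\tilde Y$, $Y\tilde Y=\det Y$ and $\tilde e=-e$. For anticommuting spinors the tilde exchanges $\psi'\bar\psi$ and $\psi\bar\psi'$, so that
\begin{equation}
\psi\bar\psi=\sigma\,\mathbf 1\,.
\end{equation}
The scalar denoted $\overline\psi\psi$ in \cite{APRSZ} and in the Introduction equals $2\sigma$.

The superconnection $\mathbb A$ has components $\omega$, $A$ and $\chi=e\psi$. We drop the decoupled abelian field of \cite{APRSZ}. The curvature $\mathbb F$ has components
\begin{equation}
R+\chi\bar\chi\,,\qquad F+\cP(\bar\chi\chi)\,,\qquad D\chi=d\chi+\omega\chi+\chi A\,.
\end{equation}
Here $\cP$ is the equivariant map from $so(n)$ to the internal algebra that appears in the anticommutator of supercharges. It is symmetric because the superalgebra has a nondegenerate invariant form. The Jacobi identity reads
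\begin{equation}\label{jacobi}
\chi\,\cP(\bar\chi\chi)=\chi\bar\chi\chi
\end{equation}
for any $\chi$ with commuting entries. Write $\cP(M)_{AB}=M_{AB}+\frac12c_{ABCD}M_{CD}$. Then (\ref{jacobi}) says that $c_{ABCD}$ is also antisymmetric in $A$ and $C$, so $c$ is a four-form.

The case $c=0$ is $osp(n|2)$, with $n=2$ giving the $U(1)$ model of \cite{AVZ}. In the $SU(2)$ model $\cP$ is a multiple of the self-dual projector, and hence $c_{ABCD}=\epsilon_{ABCD}$. The other superalgebras of AdS$_3$ supergravity \cite{HMS} also fit this description, with $c\neq0$.

\subsection{Action}

The Lagrangian is $L=\frac\kappa2\langle\mathbb Ad\mathbb A+\frac23\mathbb A^3\rangle$, and $e$, $\omega$, $A$ and $\psi$ are all varied. The dreibein is invertible. Its torsion can be written uniquely as
\begin{equation}
T^a=\beta e^a+\epsilon^a{}_{bc}K^be^c\,,\qquad K^a=K^a{}_be^b\,,\qquad K_{ab}=K_{ba}\,,
\end{equation}
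where $\beta$ is a one-form. We introduce a second connection, with values in $gl(2,\R)$,
\begin{equation}\label{B}
B=\omega+\beta-K^a\gamma_a\,,\qquad\text{which satisfies}\qquad de+\omega e+eB=0\,.
\end{equation}
Its curvature is $R_B=dB+B^2$. It follows from (\ref{B}) that
\begin{equation}\label{Dchi}
D\chi=-e\,\nabla\psi\,,\qquad \nabla\psi\equiv d\psi+B\psi-\psi A\,.
\end{equation}

For a spinor one-form $\Phi$, the dual of $e\Phi$ is proportional to $\Phi_a-\gamma_a\gamma^b\Phi_b$. This map has eigenvalue $1$ on spin $3/2$ and $-2$ on spin $1/2$. In particular $\Phi\mapsto e\Phi$ is invertible, and the second relation in (\ref{B}) determines $B$. Under the Weyl symmetry $e\to\Omega e$, $\psi\to\Omega^{-1}\psi$, both $B$ and $\beta$ shift by $d\ln\Omega$.

\textbf{Equations of motion.} Up to an exact form, $\delta L=\kappa\langle\delta\mathbb A\,\mathbb F\rangle$. Varying $\psi$ gives $eD\chi=0$, that is, $\gamma^a\nabla_a\psi=0$. Varying $e$ gives $\tr(\bar\psi\gamma_aD\chi)=0$. Given the Dirac equation, this says that each matrix $(\nabla_b\psi)\bar\psi$ is a multiple of the identity. Contracting with $\gamma^b$ shows that these multiples vanish. The complete system is therefore
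\begin{align}
R&=\sigma e^2\,,\label{E1}\\
F&=\cP(\bar\psi e^2\psi)\,,\label{E2}\\
e^2\nabla\psi&=0\,,\label{E3}\\
(\nabla\psi)\bar\psi&=0\,.\label{E4}
\end{align}
Adding (\ref{E4}) to its conjugate yields
\begin{equation}\label{dsigma}
d\sigma+2\beta\sigma=0\,.
\end{equation}

\subsection{Fermionic modes}\label{modes}

The fields are smooth and take values in a Grassmann algebra with any finite number of generators $\vartheta^i$. Below, ``degree'' means Grassmann degree, and the \emph{body} of a field is its part of degree zero. The body of a solution is a vacuum, $R=F=0$. We expand
\begin{equation}
\psi=\sum_i\vartheta^i\phi_i+(\text{degree}\ge3)\,.
\end{equation}
The \emph{modes} on a region $U$ are the elements of the real span $V$ of the commuting spinor fields $\phi_i$, and $r=\dim V$. Let $V_x\subset\R^{2\times n}$ be the space of their values at $x$. We call $U$ \emph{regular} if it is connected and $\dim V_x$ is constant on it.

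All statements about $r$ refer to regular regions. By semicontinuity of the rank, these cover an open dense subset of spacetime. If spacetime is connected and the modes are real analytic, $r$ is the same on every open set and the bounds are global.

The part of (\ref{E4}) of degree two says that
\begin{equation}\label{sym}
(w\nabla_a\phi)\cdot(z\phi')=(w\nabla_a\phi')\cdot(z\phi)
\end{equation}
for all $\phi,\phi'\in V$ and all two-component rows $z,w$. The dot is the Euclidean product of $\R^n$. Whenever $\nabla$ acts on modes, it is built from the body of the connection.

\section{Vacuum solutions}\label{vacua}

\subsection{Hypersurfaces as Lorentz-flat geometries}\label{hyper}

Identify $\R^{2,2}$ with the real $2\times2$ matrices, with quadratic form $-\det$. Let $X$ be an immersion of spacetime whose induced metric has signature $(-,+,+)$. Let $\nu$ be a unit normal, so that $\det\nu=1$ and $\tr(\tilde\nu dX)=0$. Then
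\begin{equation}\label{hyp}
e=\tilde\nu\,dX\,,\qquad \omega=\tilde\nu\,d\nu
\end{equation}
define a Lorentz-flat geometry with the induced metric. Since $de+\omega e=0$, we have $B=0$ and $\beta=0$. Moreover $\tilde\nu d\nu=K^a\gamma_a$, so $K_{ab}$ is the extrinsic curvature.

Conversely, suppose that a vacuum has $R_B=0$. Then $\beta$ is closed and is removed locally by a Weyl rescaling. Write $\omega=g^{-1}dg$ and $B=g'^{-1}dg'$ with $g,g'\in SL(2,\R)$. Equation (\ref{B}) becomes $d(ge\,g'^{-1})=0$, so that $ge\,g'^{-1}=dX$. A Lorentz rotation by $g'$ gives (\ref{hyp}) with $\nu=gg'^{-1}$. Hence \emph{a vacuum is locally Weyl equivalent to a hypersurface if and only if $R_B=0$}.

The quadric $\det X=l^2$ has $K_{ab}=\pm\eta_{ab}/l$ and gives the geometries of \cite{APRSZ}. A hypersurface that is not umbilic has spin-2 torsion, which no Weyl rescaling removes.

\subsection{No-gravitini condition}\label{nograv}

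A supersymmetry parameter $\varepsilon$ is admissible when $D_\mu\varepsilon$ has no spin-3/2 part \cite{APRSZ}, that is, when
\begin{equation}\label{twistor}
D\varepsilon=e\,\varepsilon'
\end{equation}
for some spinor $\varepsilon'$. In a vacuum $D^2=0$, so (\ref{Dchi}) gives $\nabla\varepsilon'=0$. Conversely, if $\nabla\varepsilon'=0$, then $e\varepsilon'$ is covariantly closed and (\ref{twistor}) can be integrated on a ball.

The number of real solutions on a ball is therefore $(2+k)n$, where $k\in\{0,1,2\}$ is the number of independent $B$-parallel two-component spinors. The maximum $4n$ is reached exactly when $R_B=0$. In the frame (\ref{hyp}), with $A=0$, the solutions are then $\varepsilon=\tilde\nu(X\varepsilon_1+\varepsilon_0)$ with constant $\varepsilon_0$ and $\varepsilon_1$. This proves that the last two properties in (II) are equivalent.

\section{Bounds on the number of modes}\label{bounds}

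\subsection{Finiteness}\label{finite}

For a point $x$ and a nonzero row $z$, define the subspaces
\begin{equation}
N(x)=\{\phi\in V:\phi(x)=0\}\,,\qquad N(x,z)=\{\phi\in V:z\phi(x)=0\}\,.
\end{equation}
Call a curve $(x(t),z(t))$ horizontal if $\dot z=zB(\dot x)$. We claim that \emph{$N(x,z)$ is a fixed subspace of $V$ along any horizontal curve on which its dimension is constant}.

To see this, let $\phi_t\in N(x(t),z(t))$ be a smooth family, with derivative $\dot\phi_t\in V$. Differentiating $z\phi_t(x)=0$ gives $z\dot\phi_t=-z\nabla_{\dot x}\phi_t$ at $x(t)$. By (\ref{sym}),
\begin{equation}\label{pos}
|z\dot\phi_t|^2=-(z\nabla_{\dot x}\phi_t)\cdot(z\dot\phi_t)=-(z\nabla_{\dot x}\dot\phi_t)\cdot(z\phi_t)=0\,.
\end{equation}
The product on $\R^n$ is positive definite, so $\dot\phi_t\in N(x(t),z(t))$. A smooth family of subspaces that contains the derivatives of all its sections is constant, which proves the claim.

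For a family $\phi_t\in N(x(t))$, the same calculation holds for every $z$. Thus $N(x)$ is independent of $x$ on a regular region. Its elements vanish throughout the region, so $N(x)=0$. A mode is therefore determined by its value at one point, and
\begin{equation}\label{2n}
r\le2n\,.
\end{equation}

The linearized equations admit infinitely many independent Dirac modes on any vacuum. By (\ref{2n}), a superposition of more than $2n$ of them with independent Grassmann coefficients cannot be completed to a solution. This is a linearization instability, analogous to that of \cite{BD} but local. It occurs because the dreibein has no kinetic term that could absorb the stress tensor.

\subsection{More than $n$ modes force a hypersurface}\label{half}

Suppose that $r>n$. Then $N(x,z)\neq0$ for every $(x,z)$. On the open dense set where its dimension is locally constant, $N(x,z)$ is a smooth map into a Grassmannian of $V$. By the claim above, its derivative vanishes along the horizontal fields $H_\mu=\partial_\mu+(zB_\mu)\cdot\partial_z$. It then also vanishes along
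\begin{equation}
[H_\mu,H_\nu]=w\cdot\partial_z\,,\qquad w=z(R_B)_{\mu\nu}\,.
\end{equation}
Take a family $\phi_t\in N(x,z+tw)$ with $\phi_0\ne0$. At $t=0$ we have $\dot\phi_0\in N(x,z)$, so differentiating $(z+tw)\phi_t(x)=0$ gives $w\phi_0(x)=0$. Since $z\phi_0(x)=0$ and $\phi_0(x)\neq0$, the rows $w$ and $z$ are proportional. By continuity every row is an eigenvector of $(R_B)_{\mu\nu}$. Hence $R_B=d\beta\,\mathbf1$.

Now consider the symplectic form $s(\phi,\phi')=\tr(\phi\bar\phi')$ on $\R^{2\times n}$. Since $\dim V_x>n$, the space $V_x$ is not isotropic, and $s(\phi,\phi')\ne0$ near $x$ for some pair of modes. The part of (\ref{dsigma}) of degree two gives $2\beta=-d\ln|s(\phi,\phi')|$. Therefore $R_B=0$, and the body is locally Weyl equivalent to a hypersurface.

For $osp(n|2)$ this threshold cannot be lowered. On a small ball in any vacuum, gauge $A$ to zero and choose a nowhere vanishing two-component solution $\xi$ of $e^2\nabla\xi=0$. The current $\bar\xi e^2\xi$ is closed, so it equals $da$ for some one-form $a$. Let $\vartheta$ be a row of $n$ generators. Since $\vartheta\vartheta^T=0$, the fields $\psi=\xi\vartheta$ and $A=a\,\vartheta^T\vartheta$ solve (\ref{E1})--(\ref{E4}) with $e$ and $\omega$ unchanged. Thus $r=n$ occurs even on the vacua of \cite{Beltrami}, which have $d\beta\neq0$.

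\subsection{Quartic obstruction}

When $c\neq0$, the backreaction of the fermions on $A$ produces a further condition at degree four. Appendix~\ref{appA} shows that it excludes $r=2n$ and $r=2n-1$, so that
\begin{equation}\label{2n-2}
r\le2n-2\qquad\text{if }c\ne0\,.
\end{equation}
For $SU(2)$ this is the upper bound in (I).

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
Superalgebra & Largest $r$ & Hypersurface forced by\\ \hline\hline
$osp(n|2)$ & $2n$ & $r>n$\\ \hline
$su(2,1|2)$ & $6$ & $r>4$\\ \hline
any other with $c\ne0$ & at most $2n-2$ & $r>n$\\ \hline
\end{tabular}
\caption{Number of fermionic modes. In the first two rows the largest value is attained, and every hypersurface locally supports more than $n$ modes.}\label{table}
\end{table}

\section{Solutions with fermions}\label{exact}

\subsection{Closed-form solutions}\label{closed}

Let $X$ and $\nu$ describe any hypersurface as in Section~\ref{hyper}. Let $\theta$ be a constant anticommuting $2\times n$ matrix, and put
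\begin{equation}
\sigma=\theta\bar\theta\,,\quad \Delta=1-\sigma\det X\,,\quad h=\tfrac12\,d\det X\,,\quad j=\tilde XdX-h\,,\quad j'=Xd\tilde X-h\,.
\end{equation}
The forms $j$ and $j'$ are traceless, and $\Delta$ is invertible because $\sigma$ is nilpotent. With $b=-j/\Delta$, consider
\begin{equation}\label{sol}
e=\frac{\tilde\nu\,dX}{\Delta}\,,\qquad \omega=\tilde\nu\,d\nu-\frac{\sigma}{\Delta}\,\tilde\nu j'\nu\,,\qquad \psi=\theta\,,\qquad A=\cP(\bar\theta\,b\,\theta)\,.
\end{equation}
Using $j=h-d\tilde X\,X$ and $j'=h-dX\tilde X$, one finds
\[
dj=d\tilde XdX\,,\qquad j^2=2hj-\det X\,dj\,,\qquad j'dX+dX\,j=2h\,dX\,.
\]
The first two relations also hold for $j'$, with $X$ and $\tilde X$ exchanged. Together with $d\Delta=-2\sigma h$ and $e^2=-\tilde ee=-e\tilde e$, they give
\begin{equation}\label{bpst}
db+\sigma b^2=e^2\,,\qquad R=\sigma e^2\,,\qquad de+\omega e+\sigma eb=0\,.
\end{equation}
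Thus (\ref{E1}) holds and $B=\sigma b$.

For $c=0$ we have $\theta A=\sigma b\theta$, so that $\nabla\psi=0$. Also $F=\bar\theta(db+\sigma b^2)\theta=\bar\theta e^2\theta$. Hence (\ref{sol}) solves all the field equations and attains the bound (\ref{2n}).

For $c\neq0$, let only two columns of $\theta$ be nonzero. Then $a=\bar\theta b\theta$ is proportional to a single generator, so $a^2=A^2=0$ and $F=\cP(da+a^2)=\cP(\bar\theta e^2\theta)$. The four-form drops out of $\theta A$, because three of its indices lie in a plane. Again $\nabla\psi=0$, and (\ref{sol}) is an exact solution with $r=4$ and $\sigma\neq0$.

\subsection{Mass generation}

On these solutions $\beta=0$. Therefore $\omega=\mathring\omega+\frac12K^a\gamma_a$ and $B=\mathring\omega-\frac12K^a\gamma_a$, where $\mathring\omega$ is the torsion-free connection. The Dirac equation becomes
\begin{equation}\label{mass}
(\gamma^a\mathring D_a+m)\psi=0\,,\qquad m=-\tfrac12K^a{}_a\,.
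\end{equation}
By (\ref{bpst}), both $R$ and $R_B$ equal $\sigma e^2$. Their sum and difference give
\begin{equation}\label{gauss}
\mathring R^{ab}=4\sigma\,e^ae^b-K^aK^b\,,\qquad \mathring DK^a=0\,.
\end{equation}
These are the Gauss and Codazzi equations in the ambient metric $-\det(dX)/\Delta^2$, whose curvature is $4\sigma$. The condensate thus curves the four-dimensional space in which spacetime is immersed. This proves (III).

If $K_{ab}=\mu\eta_{ab}$, the Codazzi equation makes $\mu$ constant and (\ref{old}) follows. For example, $\det X=l^2$ with $\nu=X/l$ gives $\mu=1/l+\sigma l$ and $\Lambda_{\rm eff}=-(1/l-\sigma l)^2$. In general, however, $m$ is not constant. One may even deform the quadric inside a compact region and obtain an inequivalent exact solution with the same past and the same asymptotics.

\subsection{Five and six modes in the $SU(2)$ model}\label{five}

Let $\theta$ be a $2\times3$ matrix of six independent generators, and let $\sigma=\theta\bar\theta$. The group $SO(3)$ rotates its columns, and the $su(2)$ algebra transforms as a vector. The totally symmetric cubic
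\begin{equation}
\Theta^{\alpha\beta\gamma}=\tfrac12\epsilon_{ABC}\,\theta^{\alpha A}\theta^{\beta B}\theta^{\gamma C}
\end{equation}
is invariant. Degree six is spanned by $\sigma^3$, so it contains no vector. Multiplication by $\sigma^2$ is an isomorphism from degree one to degree five. Hence degree five contains no invariant, and its spinor-valued vectors have the form $\sigma^2Y\theta$, with $Y$ a real $2\times2$ matrix.

Take any hypersurface, and let $e$, $\omega$ and $b$ be as in (\ref{sol}). Denote their bodies by a subscript $0$. Set $a=\bar\theta b\theta$, $q_A=\frac12\epsilon_{ABC}a_{BC}$ and
\begin{equation}
\psi=(\theta,\eta)\,,\qquad A=\cP(a)=\begin{pmatrix}a&q\\-q^T&0\end{pmatrix},
\end{equation}
where the column $\eta(x)$ is linear in $\Theta$. Then
\begin{equation}\label{Phi}
\nabla\psi=(\eta q^T,\Phi)\,,\qquad \Phi^\alpha=d\eta^\alpha-\Theta^{\alpha\beta\gamma}(Cb_0)_{\beta\gamma}\,.
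\end{equation}
Choose $\eta$ so that $e_0^2\Phi=0$. This is a linear Dirac equation with a source, and it is solvable on a small ball. Equation (\ref{E3}) now fails only at degree five, while (\ref{E1}) and (\ref{E4}) fail only at degree six.

The defect $G=F-\cP(\bar\psi e^2\psi)$ in (\ref{E2}) starts at degree four. By the Bianchi identity and (\ref{Dchi}), $DG$ is linear in $\bar\psi e^2\nabla\psi$ and its transpose, which have degree six. The quartic part of $G$ is therefore closed. We remove it by adding a quartic term to $A$, which the Poincar\'e lemma provides in $SO(3)$-covariant form. This changes $\nabla\psi$ only at degree five. Since degree six contains no vector, (\ref{E2}) now holds exactly.

\textbf{Five modes.} Set one generator to zero, so that all terms of degree six vanish. The only remaining defect is the quintic one in (\ref{E3}). It is removed by adding to $\psi$ a quintic term that solves another Dirac equation with a source. No other equation is affected. Every hypersurface therefore carries, locally, an exact solution with $r=5$. Together with Sections~\ref{nograv} and \ref{half}, this proves (II).

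\textbf{Six modes.} When all six generators are kept, a scalar condition on $\Phi$ appears at degree six. Appendix~\ref{appB} solves it on a hyperplane and completes the solution on all of $\R^3$. With (\ref{2n-2}), this proves (I).

\subsection{Black holes and point particles}

The black holes and point particles of \cite{APRSZ} are obtained from the quadric by an identification $X\sim g_LXg_R^{-1}$ \cite{BHTZ}. The matrix $g_R$ is the holonomy of $B$, which here is the flat connection with the opposite sign of the torsion. For $\mu=\epsilon/l$ with $\epsilon=\pm1$, the parallel transport computed in \cite{APRSZ} gives $g_R=\pm e^{\pi S}$, where $S\ne0$ is traceless and $S^2=M+\epsilon J/l$.

Under the identification, $e$, $\omega$ and $b$ are conjugated by $g_R$. The solution (\ref{sol}) therefore descends to the quotient whenever
\begin{equation}
g_R\,\theta=\theta\,u\qquad\text{for some }u\in SU(2)\,.
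\end{equation}
The same compensation of holonomies is known for Killing spinors \cite{IT}. It gives exact two-mode hair in two cases.

For any point particle, $M<-|J|/l$, the matrix $g_R$ is a rotation in a suitable basis. Take the two nonzero columns of $\theta$ to be $\vartheta^1\mathbf1+\vartheta^2C$, and let $u$ act on them as the same rotation. The condensate is $\sigma=2\vartheta^1\vartheta^2$.

For an extremal black hole with $M+\epsilon J/l=0$, there is a column $p$ with $g_Rp=\pm p$. Take $\theta=p\,(\vartheta^1,\vartheta^2,0,0)$ and $u=\pm1$. The metric is then unchanged and $F\neq0$.

On the other hand, \emph{no BTZ black hole carries more than four analytic modes}. Suppose that $r>4$, and work on the universal cover in the gauge where the bodies of $B$ and $A$ vanish. By Section~\ref{finite} and analyticity, for each $z$ in an open set there is a nonzero mode with $z\phi\equiv0$. The identification then gives $zg_R\phi\equiv0$, so $zg_R$ is proportional to $z$. This forces $g_R=\pm1$, which is impossible for $M\ge|J|/l$.

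\section{Summary}

The fermions of the $SU(2)$ model restrict a geometry that is arbitrary in their absence. More than four modes can be present exactly when the underlying vacuum is locally a hypersurface of $\R^{2,2}$, up to a Weyl rescaling. The mass and the effective cosmological constant of \cite{APRSZ} are special cases of (\ref{mass}) and (\ref{gauss}), which hold on exact solutions depending on an arbitrary function of three variables.

The same equations limit every solution to six modes. A single mode may be any solution of the Dirac equation, but the modes cannot be superposed as those of an ordinary Dirac field can. The count of \cite{GPZ}, which its authors present as an upper bound, therefore does not describe freely superposable excitations.

These results are classical, and the condensate is a nilpotent bilinear and not an expectation value. The bounds rely on anticommuting fermions and on the dreibein equation (\ref{E4}). They do not apply to the commuting spinors of \cite{AO,AOZ}, or to graphene models with a prescribed dreibein. We have not determined which curved hypersurfaces carry six modes, or the largest $r$ for the other superalgebras with $c\ne0$.

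\appendix

\section{Exclusion of $2n$ and $2n-1$ modes}\label{appA}

Assume that $c\ne0$ and $r\ge2n-1$. By Section~\ref{half}, we may work on a ball where the bodies of $B$ and $A$ vanish. The ball is shrunk when necessary.

\textbf{Choice of four modes.} We first show that $V$ contains modes
\begin{equation}\label{four}
\xi(x)u_0\,,\quad pu_1\,,\quad pu_2\,,\quad pu_3\,.
\end{equation}
Here the $u_k$ are constant orthonormal rows with $c(u_0,u_1,u_2,u_3)\neq0$, the column $p$ is constant, and $f=\bar p\xi\neq0$.

Write $V_x=\{\phi:s(\phi,\lambda(x))=0\}$, with $\lambda=0$ if $r=2n$. A matrix $pu$ belongs to $V_x$ exactly when $u\perp\bar p\lambda$. If $\lambda=0$ or $\bar p\lambda\ne0$, counting dimensions shows that $\phi\mapsto\bar p\phi$ maps $V_x$ onto $\R^n$. For such $p$, equation (\ref{sym}) with $z=\bar p$ gives
\begin{equation}\label{par}
\phi(x)=pu\quad\Longrightarrow\quad\nabla\phi(x)=0\,.
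\end{equation}

Suppose first that $\lambda$ vanishes or has rank two. Then $V_x$ is spanned by matrices of rank one, so all modes are constant by (\ref{par}). Pick a four-plane $W$ on which $c\ne0$. If the rows of $\lambda$ are orthogonal to $W$, any independent $p,\xi$ and any orthonormal basis of $W$ will do. Otherwise, choose $p$ with $\bar p\lambda$ not orthogonal to $W$. Take an orthonormal basis of $W$ with $u_1,u_2,u_3\perp\bar p\lambda$, and choose $\xi\ne0$ with $\bar\xi\lambda\perp u_0$. Then $\xi$ is independent of $p$.

Suppose next that $\lambda=\xi u_0$ has rank one throughout, with $|u_0|=1$. For constant $p$ with $\bar p\xi\ne0$, the space $N(x,\bar p)$ has constant dimension and hence is independent of $x$. Its elements are constant by (\ref{par}). Using two independent choices of $p$, we see that $u_0$ is constant and that $V$ contains every constant $pu$ with $u\perp u_0$.

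By (\ref{dsigma}), the form $s$ on $V$ is independent of $x$. Its radical is spanned by a mode proportional to $\lambda(x)$, so after rescaling $\xi$ we have $\xi u_0\in V$. If $c(u_0,\cdot,\cdot,\cdot)\ne0$, this gives (\ref{four}). Otherwise $c$ is nonzero on a four-plane orthogonal to $u_0$, and four constant modes can be used.

\textbf{The obstruction.} Homomorphisms of Grassmann algebras map solutions to solutions. We may therefore assume that there are four generators and that
\[
\psi^{(1)}=\vartheta^0\xi u_0+p\,(\vartheta^1u_1+\vartheta^2u_2+\vartheta^3u_3)\,,
\]
where a superscript in parentheses denotes the degree. Since the $u_k$ are orthogonal, $\sigma^{(2)}=0$ and so $B\sigma=0$. Equation (\ref{E4}) then implies $(d\psi-\psi A)(\bar p\psi)^T=0$.

Let $\eta$ and $pa$ be the coefficients of $\vartheta^1\vartheta^2\vartheta^3$ in $\psi^{(3)}u_0^T$ and $\psi^{(1)}A^{(2)}u_0^T$ respectively. Here $\eta$ is a column and $a$ is a real one-form. The coefficient of $\vartheta^0\vartheta^1\vartheta^2\vartheta^3$ in the last equation gives
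\begin{equation}
(\bar p\eta)\,d\xi=f\,(d\eta-pa)\,.
\end{equation}
Multiplying by $\bar p$ shows that $k=\bar p\eta/f$ is constant. Hence $d(\eta-k\xi)=pa$, and $da=0$. But the quadratic part of (\ref{E2}) gives
\begin{equation}
da=-3\,c(u_0,u_1,u_2,u_3)\;\bar p\,e_0^2\,p\,.
\end{equation}
The right-hand side does not vanish, because $\bar p\gamma_ap$ is a nonzero null vector. This contradiction proves (\ref{2n-2}).

\section{A solution with six modes}\label{appB}

We continue Section~\ref{five} on the hyperplane
\[
X=\begin{pmatrix}-y&-x^-\\x^+&y\end{pmatrix},\qquad \nu=1\,,\qquad Ce_0=\begin{pmatrix}dx^+&dy\\dy&dx^-\end{pmatrix}.
\]

\textbf{The cubic term.} Since $db_0=e_0^2$, a form $\Phi$ arises from some $\eta$ as in (\ref{Phi}) exactly when
\begin{equation}\label{curl}
d\Phi^\alpha=2\left(\Theta^{\alpha11}dx^+dy+\Theta^{\alpha12}dx^+dx^-+\Theta^{\alpha22}dy\,dx^-\right).
\end{equation}
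The condition $e_0^2\Phi=0$ holds if $\Phi^\alpha=\Phi^{\alpha\beta\gamma}(Ce_0)_{\beta\gamma}$ with $\Phi^{\alpha\beta\gamma}$ totally symmetric. Label the components of a symmetric tensor by the number of indices equal to $2$, and take
\begin{equation}
\Phi_0=-2y\Theta_0\,,\quad \Phi_1=2y\Theta_1\,,\quad \Phi_2=2(y\Theta_2+x^+\Theta_1)\,,\quad \Phi_3=2(y\Theta_3+x^+\Theta_2)\,.
\end{equation}
Then $\Phi^1=\Phi_0dx^++2\Phi_1dy+\Phi_2dx^-$ and $\Phi^2=\Phi_1dx^++2\Phi_2dy+\Phi_3dx^-$ satisfy (\ref{curl}).

Because $\Phi$ has spin $3/2$, the three-form $e_0\Phi\bar\Phi$ is proportional to $\eta^{ab}\Phi_a\bar\Phi_b$, with $a,b$ frame indices. This matrix is the identity times a multiple of
\[
\Phi_0\Phi_3-3\Phi_1\Phi_2=-4y^2(\Theta_0\Theta_3+3\Theta_1\Theta_2)-4yx^+\Theta_0\Theta_2\,.
\]
With $\tau=\theta^{11}\theta^{12}\theta^{13}\theta^{21}\theta^{22}\theta^{23}$, one has $\Theta_0\Theta_3=9\tau$, $\Theta_1\Theta_2=-3\tau$ and $\Theta_0\Theta_2=0$. Therefore
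\begin{equation}\label{null}
e_0\Phi\bar\Phi=0\,.
\end{equation}

\textbf{The matter equations.} Correct $A$ as in Section~\ref{five}, so that (\ref{E2}) holds exactly. Let $\nabla'$ be defined with the trial connection $B'=\sigma b+\sigma^2\rho$, where $\rho$ is a real matrix one-form. By $SO(3)$ covariance,
\[
\nabla'\psi=\left(\sigma^2(\rho+Y)\theta,\ \Phi\right)
\]
for a real matrix one-form $Y$ that does not depend on $\rho$. Fix $\rho$ by
\begin{equation}\label{rho}
\sigma^3(\rho+Y)+\Phi\bar\eta=0\,.
\end{equation}
This is $(\nabla'\psi)\bar\psi=0$. Multiplying (\ref{rho}) by $e_0^2$ gives $e_0^2(\rho+Y)=0$, so $e^2\nabla'\psi=0$ as well.

Write $\sigma'=\psi\bar\psi=\sigma+\eta\bar\eta$. Differentiating $(\nabla'\psi)\bar\psi=0$ gives
\[
\sigma'R_{B'}-\psi F\bar\psi=\nabla'\psi\,\overline{\nabla'\psi}=\Phi\bar\Phi\,.
\]
By (\ref{E2}) and (\ref{jacobi}), $e\psi F\bar\psi=\sigma'^2e^3$. Also $R_{B'}=\sigma e^2+\sigma^2d\rho$ up to terms of degree six. Multiplying the last displayed equation by $e$ therefore gives $\sigma^3e_0\,d\rho=e_0\Phi\bar\Phi$. By (\ref{null}), the two-form $e_0\rho$ is closed.

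\textbf{The geometry.} Choose a matrix one-form $Z$ with $dZ=-e_0\rho$. Since $e_0$ is a coframe, there is a traceless matrix function $\zeta$ with $\tr(Z+\zeta e_0)=0$. Make the replacements
\[
e\to e+\sigma^2(Z+\zeta e_0)\,,\qquad \omega\to\omega-\sigma^2d\zeta\,.
\]
Now $de+\omega e+eB'$ vanishes below degree six. The true connection $B$ thus differs from $B'$ only at degree six, and $\nabla\psi=\nabla'\psi$. The change in $e$ alters (\ref{E3}) by terms of degree seven or more, and (\ref{E2}) by a vector of degree six. Both vanish, so (\ref{E2})--(\ref{E4}) hold.

Finally, $R-\sigma'e^2=\sigma^3H$ for a real traceless two-form $H$. Equations (\ref{Dchi}) and (\ref{E4}) give $D(\sigma'e^2)=-D(\chi\bar\chi)=0$, so the Bianchi identity implies $dH=0$. Adding $\sigma^3\omega'$ to $\omega$, with $\omega'$ traceless and $d\omega'=-H$, solves (\ref{E1}) and affects no other equation. The result is an exact solution on $\R^3$ with $r=6$.

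\begin{thebibliography}{99}
\bibitem{AVZ} P.~D.~Alvarez, M.~Valenzuela and J.~Zanelli, JHEP \textbf{04} (2012) 058, arXiv:1109.3944.
\bibitem{review} P.~D.~Alvarez, L.~Delage, M.~Valenzuela and J.~Zanelli, Symmetry \textbf{13} (2021) 628, arXiv:2104.05133.
\bibitem{APRSZ} P.~D.~Alvarez, P.~Pais, E.~Rodr\'iguez, P.~Salgado-Rebolledo and J.~Zanelli, Class. Quant. Grav. \textbf{32} (2015) 175014.
\bibitem{GPZ} A.~Guevara, P.~Pais and J.~Zanelli, JHEP \textbf{08} (2016) 085, arXiv:1606.05239.
\bibitem{Beltrami} L.~Andrianopoli, B.~L.~Cerchiai, R.~Noris, L.~Ravera, M.~Trigiante and J.~Zanelli, Phys. Rev. D \textbf{108} (2023) 044011, arXiv:2305.17168.
\bibitem{chiral} L.~Andrianopoli, R.~Noris, M.~Trigiante and J.~Zanelli, arXiv:2404.12427.
\bibitem{AO} P.~D.~Alvarez and J.~Ortiz, arXiv:2208.07897.
\bibitem{AOZ} P.~D.~Alvarez, J.~Ortiz and J.~Zanelli, arXiv:2509.03362.
\bibitem{Morel} B.~Morel, arXiv:math/0204090.
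\bibitem{BGM} C.~B\"ar, P.~Gauduchon and A.~Moroianu, Math. Z. \textbf{249} (2005) 545, arXiv:math/0303095.
\bibitem{LR} M.-A.~Lawn and J.~Roth, arXiv:0803.2621.
\bibitem{BPST} A.~A.~Belavin, A.~M.~Polyakov, A.~S.~Schwartz and Yu.~S.~Tyupkin, Phys. Lett. B \textbf{59} (1975) 85.
\bibitem{wigs} L.~G.~C.~Gentile, P.~A.~Grassi and A.~Mezzalira, arXiv:1209.4100.
\bibitem{HMS} M.~Henneaux, L.~Maoz and A.~Schwimmer, Annals Phys. \textbf{282} (2000) 31, arXiv:hep-th/9910013.
\bibitem{BD} D.~R.~Brill and S.~Deser, Commun. Math. Phys. \textbf{32} (1973) 291.
\bibitem{BHTZ} M.~Ba\~nados, M.~Henneaux, C.~Teitelboim and J.~Zanelli, Phys. Rev. D \textbf{48} (1993) 1506, arXiv:gr-qc/9302012.
\bibitem{IT} J.~M.~Izquierdo and P.~K.~Townsend, Class. Quant. Grav. \textbf{12} (1995) 895, arXiv:gr-qc/9501018.
\end{thebibliography}

\end{document}
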